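\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[The iterated maximal operator and $A_p$]
{The iterated maximal operator and the $A_p$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner proved that a $C_p$ weight satisfying $\|MMf\|_{L^p(w)}\le K\|Mf\|_{L^p(w)}$, where $M$ is the Hardy--Littlewood maximal operator, belongs to $A_p$. He asked whether this inequality can hold for any weight outside $A_p$. We show that it cannot. We bound $[w]_{A_p}$ by an exponential function of $K$, and on the line our bound is optimal up to a constant factor. We also characterize the same inequality in an arbitrary Banach function space, prove that its weak type version for characteristic functions already implies $A_p$, and obtain a corresponding result for singular integrals with possibly degenerate kernels.
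\end{abstract}

\maketitle

\section{Introduction}
For a cube $Q\subset\R^n$ with sides parallel to the axes, write $\av{f}_Q:=\frac1{|Q|}\int_Qf$, and let
$$Mf(x):=\sup_{Q\ni x}\av{|f|}_Q$$
be the Hardy--Littlewood maximal function. Our weights are non-negative, locally integrable, and positive on a set of positive measure. For $p>1$, the weights for which $M$ acts boundedly on $L^p(w)$ form the Muckenhoupt class $A_p$ \cite{M72}, which is described by the condition
$$[w]_{A_p}:=\sup_Q\av{w}_Q\av{w^{-\frac1{p-1}}}_Q^{p-1}<\infty.$$
The class $A_1$ is defined by $[w]_{A_1}:=\|Mw/w\|_{L^\infty}<\infty$.

Following Lerner \cite{L24}, we write $w\in N_p$ if $(1+|x|)^{-n}\in L^p(w)$. This says that $\|Mf\|_{L^p(w)}$ is finite for some non-zero $f$. For $p>1$, a weight $w\in N_p$ belongs to $W_p$ if
\begin{equation}\label{Wp}
\|MMf\|_{L^p(w)}\le K\|Mf\|_{L^p(w)}
\end{equation}
for some $K$ and all $f$. We denote the least such $K$ by $K_p(w)$.

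Clearly, $A_p\subseteq W_p$. The main theorem of \cite{L24} is the identity $A_p=W_p\cap C_p$. Here $C_p$ is the class, introduced in \cite{M80}, of weights such that
$$w(E)\le C\big(|E|/|Q|\big)^{\delta}\int_{\R^n}(M\chi_Q)^pw\qquad(E\subset Q)$$
with some $C,\delta>0$. Question 1.1 of \cite{L24} asks whether $W_p\setminus A_p$ is non-empty. Our main result answers this question and removes the $C_p$ assumption.

\begin{theorem}\label{main}
Let $p>1$. Then $W_p=A_p$. Moreover, if $w\in W_p$ and $K=K_p(w)$, then
\begin{equation}\label{mainb}
[w]_{A_p}\le\|M\|_{L^p(w)\to L^p(w)}^p\le C_{n,p}\,Ke^{(p-1)K/2^n}.
\end{equation}
\end{theorem}

The exponential growth in (\ref{mainb}) cannot be avoided. Let $\gamma_n$ be the norm of $M$ from $L^1(\R^n)$ to $L^{1,\infty}(\R^n)$. It is classical that $2^n\le\gamma_n\le3^n$ and $\gamma_1=2$.

\begin{theorem}\label{sharp}
Let $p>1$. There are weights $w\in A_p$ with $K=K_p(w)$ arbitrarily large and
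$$[w]_{A_p}\ge c_{n,p}\,Ke^{(p-1)K/\gamma_n}.$$
\end{theorem}

Thus for $n=1$ the bound (\ref{mainb}) is optimal up to a constant factor. For $n\ge2$ the estimate $\log[w]_{A_p}\le CK$ has the right order, but we do not determine the best constant in the exponent: it lies between $(p-1)/\gamma_n$ and $(p-1)/2^n$.

The argument in \cite{L24} shows that weights in $W_p$ are doubling, and then uses $C_p$ to reach $A_\infty$. We do not pass through either property. Given a continuous function $f\ge 0$, we cut $\R^n$ into very small cubes, and in each of them we compress the mass of $f$ into a subcube of relative measure $1/L$. The resulting function $g$ essentially satisfies
$$Mg\le\max(Mf,Lf)\qquad\text{and}\qquad MMg\ge c(\log L)Mf.$$
When $L$ is large, (\ref{Wp}) for $g$ gives the boundedness of $M$ by absorption. The logarithmic gain is the one behind Stein's $L\log L$ theorem \cite{S69}, and testing on rapidly oscillating patterns is a standard device from homogenization. This argument uses little about $L^p(w)$, and we now describe three extensions.

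\subsection{The spaces $MX$}
Let $X$ be a Banach function space (BFS) over $\R^n$ in the sense of \cite{LN24}; in particular, $X$ has the ideal and the Fatou properties. We allow $\|\cdot\|_X$ to be a seminorm, so that $L^p(w)$ is covered when $w$ vanishes on a set of positive measure. The space $MX$, studied in \cite{L20,L24}, is defined by $\|f\|_{MX}:=\|Mf\|_X$. It is non-trivial when $(1+|x|)^{-n}\in X$.

It was shown in \cite{L24} that the boundedness of $M$ on $MX$ is equivalent to an estimate of $\|Mf\|_X$ by the norm of a local (median) maximal function of $f$. The next theorem identifies it with the ordinary maximal inequality on continuous functions. We call $X$ \emph{locally order-continuous} if $\|\chi_{E_j}\|_X\to0$ for every decreasing sequence of bounded sets with $|E_j|\to0$.

\begin{theorem}\label{bfs}
Let $X$ be a BFS containing $(1+|x|)^{-n}$. Then the following conditions are equivalent:
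\begin{enumerate}[(i)]
\item there is $K\ge1$ such that $\|MMf\|_X\le K\|Mf\|_X$ for all $f$;
\item there is $A\ge 1$ such that $\|Mf\|_X\le A\|f\|_X$ for all continuous compactly supported $f$.
\end{enumerate}
The best constants satisfy $K\le A\le C_nKe^{K/2^n}$. If $X$ is locally order-continuous, then these conditions hold iff $M$ is bounded on $X$.
\end{theorem}

The last assertion fails for general $X$; see Remark \ref{linf}.

Let us relate this to two recent results on duality. Lerner \cite{L26} proved that if $M$ is bounded on an $s$-concave BFS $X$, $1<s<\infty$, then it is bounded on the associate space $X'$. Such spaces are order-continuous, so by Theorem \ref{bfs} it is enough to assume boundedness on $MX$. Next, by \cite{L20} and the solution of the $C_p$ conjecture by Lerner and Ombrosi \cite{LO26}, $M$ is bounded on $(ML^p(w))'$ exactly when $w\in C_p$. Theorem \ref{main} settles the corresponding problem for $ML^p(w)$ itself. In particular, $M$ cannot be bounded on $ML^p(w)$ and unbounded on its associate space, a possibility left open in \cite{L24}.

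\subsection{A weak type version}
If the norm on the left of (\ref{Wp}) is replaced by the weak norm, direct absorption is no longer possible. The conclusion still holds, and it extends to $p=1$.

\begin{theorem}\label{weak}
Let $1\le p<\infty$ and $w\in N_p$. Then the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $w\in A_p$;
\item there is $K\ge1$ such that, for all $f$,
\begin{equation}\label{wk}
\|MMf\|_{L^{p,\infty}(w)}\le K\|Mf\|_{L^p(w)};
\end{equation}
\item there is $K\ge1$ such that (\ref{wk}) holds for the characteristic functions of bounded measurable sets.
\end{enumerate}
Under (iii), we have $[w]_{A_1}\le C_nK$ if $p=1$, and
\begin{equation}\label{wkb}
[w]_{A_p}\le\exp\big(C_{n,p}K^{p'}\big)
\end{equation}
if $p>1$, where $p'=\frac p{p-1}$. The power $p'$ cannot be lowered, even under~(ii).
\end{theorem}

This differs from the behavior of $M$ itself: for $p>1$, the weak type $(p,p)$ inequality for $M$ on characteristic functions describes a class strictly larger than $A_p$ \cite{KT82}.

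\subsection{Singular integrals on $ML^p(w)$}
In \cite{L24} it was also proved that a convolution singular integral which is non-degenerate in the sense of Stein \cite[p.~210]{S93} is bounded on $ML^p(w)$ only if $w\in A_p$. That proof relies on a theorem of Nieraeth \cite{N24}, which has a predecessor in \cite{R14}. Our method gives a direct proof, and it needs neither linearity nor a kernel.

Let $T$ map the space $L^\infty_c$ of bounded compactly supported functions to measurable functions. We assume that $T$ is sublinear, that is, $|T(f+g)|\le|Tf|+|Tg|$ and $|T(cf)|=|c||Tf|$.

\begin{definition}\label{sing}
We call $T$ \emph{singular at small scales} if for every $A>0$ there are $L\ge1$ and a sequence $\ell_j\to0$ with the following property. For every cube $P$ of side length $\ell_j$ there is a function $\varphi_P$ such that
$$|\varphi_P|\le L\chi_P,\qquad\av{|\varphi_P|}_P\le1,\qquad\av{|T\varphi_P|}_P\ge A.$$
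\end{definition}

\begin{theorem}\label{oper}
Let $X$ be a BFS containing $(1+|x|)^{-n}$, and let $T$ be a sublinear operator which is singular at small scales. If
$$\|M(Tf)\|_X\le K\|Mf\|_X\qquad(f\in L_c^\infty),$$
then $M$ is bounded on $MX$.
\end{theorem}

\begin{cor}\label{cz}
Let $p>1$ and $w\in N_p$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $Tf={\rm p.v.}\,k*f$, where the non-zero kernel $k$ is homogeneous of degree $-n$, and is bounded with mean zero on the Euclidean unit sphere;
\item $T$ is a Calder\'on--Zygmund operator with a standard kernel $k$, and there is $c>0$ such that for all $y\in\R^n$ and $0<r<1$ one can find $x$ with $|x-y|\ge r$ and $|k(x,y)|\ge cr^{-n}$.
\end{enumerate}
Then $T$ is bounded on $ML^p(w)$ iff $w\in A_p$.
\end{cor}

The condition in (b) is the small-scale part of Hyt\"onen's non-degeneracy condition \cite{H21}. It follows from Stein's condition, so (b) contains the result of \cite{L24} quoted above. In (a) there is no non-degeneracy assumption, and the analogous statement for $L^p(w)$ is false. Indeed, if $n\ge2$ and $k$ is supported in $\{x_1\ge0\}$, then $T$ is bounded on $L^p(w)$ for $w=\chi_{\{x_1<0\}}$.

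\vskip 1mm
Theorems \ref{main} and \ref{bfs} are proved in Section 2, Theorem \ref{weak} in Section~3, and Theorem \ref{oper} with its corollary in Section 4. Section 5 is devoted to Theorem \ref{sharp}.

\section{Proof of Theorems \ref{main} and \ref{bfs}}
From now on $|x|:=\max_i|x_i|$. The side length of $Q$ is $\ell_Q$, and $sQ$ is the concentric cube of side length $s\ell_Q$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n$ and $p$. We will use two elementary facts: $Mf$ is lower semicontinuous, and for non-zero $f\in L^\infty_c$ it is comparable to $(1+|x|)^{-n}$, with constants depending on $f$.

Set $Q_0:=[-\frac12,\frac12)^n$ and ${\mathcal P}_\ell:=\{\ell(k+Q_0):k\in{\mathbb Z}^n\}$. We begin with the pattern that will be placed in every cube of this grid.

\begin{prop}\label{pattern}
For $L\ge1$ put $\varphi:=L\chi_{L^{-1/n}Q_0}$, and let $\Phi$ be the ${\mathbb Z}^n$-periodic function equal to $\varphi$ on $Q_0$. Then $\int\varphi=1$,
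$$\int_{Q_0}M\varphi\ge2^n(\log L-n^2),\qquad\text{and}\qquad\int_{Q_0}(M\Phi)^p\le CL^{p-1}\quad(p>1).$$
\end{prop}

\begin{proof}
Let $\delta:=L^{-1/n}$. If $|x|\ge\delta/2$, then some cube of side length $|x|+\delta/2$ contains both $x$ and $\delta Q_0$. Hence
\begin{align*}
\int_{Q_0}M\varphi&\ge n2^n\int_{\delta/2}^{1/2}\frac{r^{n-1}\,dr}{(r+\delta/2)^n}
=n2^n\int_1^{1/\delta}\Big(1+\frac1u\Big)^{-n}\frac{du}{u}\\
&\ge n2^n\int_1^{1/\delta}\Big(\frac1u-\frac n{u^2}\Big)du\ge2^n(\log L-n^2).
\end{align*}
The mean of $\Phi$ over a cube of side length at least $1$ is at most $3^n$. Therefore $M\Phi\le3^n+M(\Phi\chi_{3Q_0})$ on $Q_0$. The last estimate now follows from the $L^p$ boundedness of $M$, since $\int\varphi^p=L^{p-1}$.
\end{proof}

The next lemma is the main step. Its conclusions are pointwise, which is why no assumption on the weight or on the space will be needed.

\begin{lemma}\label{key}
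Let $f\ge0$ be continuous and compactly supported, and let $L\ge1$ and $\e>0$. For $P\in{\mathcal P}_\ell$ put $c_P:=\inf_Pf$. The following holds for all sufficiently small $\ell$.
\begin{enumerate}[(i)]
\item If $0\le\Psi\le L$ and $\av{\Psi}_P\le1$ for all $P\in{\mathcal P}_\ell$, then the function $g:=\sum_Pc_P\Psi\chi_P$ satisfies
$$Mg\le(1+\e)\max(Mf,\,fM\Psi).$$
\item If $h\ge0$ and $\av{h}_P\ge c_P$ for all $P\in{\mathcal P}_\ell$, then $Mf\le(1+\e)Mh$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f\not\equiv0$. Choose $\delta\in(0,\frac12)$ with $\frac{1+\delta}{1-2\delta}\le1+\e$, and $s\ge1$ with $(1+2/s)^n\le1+\delta$. Let $\omega$ be the modulus of continuity of $f$, and let $B$ be a cube containing the closed $1$-neighborhood of the support of $f$. Since $M\chi_B\le C_fMf$, for all small $\ell$ we have $s\ell\le1$ and
\begin{equation}\label{err}
L\,\omega(s\ell)\chi_B\le L\,\omega(s\ell)M\chi_B\le\delta Mf.
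\end{equation}
Fix a point $x$ and a cube $R\ni x$.

Suppose first that $\ell_R\ge s\ell$. The concentric cube $R^*$ of side length $\ell_R+2\ell$ contains every $P\in{\mathcal P}_\ell$ meeting $R$, and $|R^*|\le(1+\delta)|R|$. In the setting of (i), this gives
$$\int_Rg\le\sum_{P\cap R\ne\emptyset}c_P|P|\le\int_{R^*}f\le(1+\delta)|R|Mf(x).$$
In the setting of (ii), we use that $f\le c_P+\omega(\ell)\chi_B$ on $P$. Hence
$$\int_Rf\le\sum_{P\cap R\ne\emptyset}c_P|P|+\omega(\ell)|R\cap B|\le\int_{R^*}h+\omega(\ell)|R|M\chi_B(x),$$
and, by (\ref{err}),
\begin{equation}\label{large}
\av{f}_R\le(1+\delta)Mh(x)+\delta Mf(x).
\end{equation}

Suppose now that $\ell_R<s\ell$, and take a cube $R'\supset R$ of side length $s\ell$. If $x\notin B$, then $f$ vanishes on $R'$. So in all cases the oscillation of $f$ on $R'$ is at most $\omega(s\ell)\chi_B(x)$. Since $g\le f\Psi$, we obtain from (\ref{err}) that
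$$\av{g}_R\le f(x)M\Psi(x)+\delta Mf(x),$$
which completes the proof of (i). Similarly, $\av{f}_R\le\av{f}_{R'}+\delta Mf(x)$, and (\ref{large}) applies to $R'$. Therefore $Mf\le(1+\delta)Mh+2\delta Mf$. As $Mf$ is finite, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bfs}]
Assume (i). Take $\varphi$ and $\Phi$ from Proposition \ref{pattern} with
\begin{equation}\label{L}
L:=\exp\big(2^{-n}(K+1)+n^2\big),
\end{equation}
so that $\int_{Q_0}M\varphi\ge K+1$. Let $f\ge0$ be continuous and compactly supported, and let $\e>0$. For small $\ell$ define $g$ as in Lemma \ref{key}, with $\Psi:=\Phi(\cdot/\ell)$.

If $x_P$ is the center of $P\in{\mathcal P}_\ell$, then $g\ge c_P\varphi((\cdot-x_P)/\ell)$, and so $\av{Mg}_P\ge(K+1)c_P$. Part (ii) of the lemma, applied to $h=Mg/(K+1)$, gives
$$(K+1)Mf\le(1+\e)MMg.$$
We now use our hypothesis for $g$, and then part (i) of the lemma. This yields
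\begin{equation}\label{basic}
(K+1)\|Mf\|_X\le(1+\e)^2K\big\|\max\big(Mf,\,f\cdot(M\Phi)(\cdot/\ell)\big)\big\|_X.
\end{equation}
Since $M\Phi\le L$ and $\e$ is arbitrary,
$$(K+1)\|Mf\|_X\le K\|Mf\|_X+KL\|f\|_X.$$
The norm $\|Mf\|_X$ is finite because $(1+|x|)^{-n}\in X$. Thus (ii) holds with $A=KL\le C_nKe^{K/2^n}$.

Assume (ii). Being non-negative and lower semicontinuous, $Mf$ is the limit of an increasing sequence of continuous compactly supported functions $h_j\ge0$. We have $\|Mh_j\|_X\le A\|Mf\|_X$ and $Mh_j\uparrow MMf$. By the Fatou property, (i) holds with $K=A$.

It remains to show that, for locally order-continuous $X$, the inequality in (ii) extends to all $f$ with the same constant. Let $0\le f\in L_c^\infty$. Mollification gives continuous functions $0\le f_j\le\|f\|_{L^\infty}$, supported in a fixed cube $B$ together with $f$, such that $f_j\to f$ almost everywhere. For $\eta>0$ the sets $E_j:=\bigcup_{i\ge j}\{|f_i-f|>\eta\}$ decrease to a null set, and
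$$|f_j-f|\le\eta\chi_B+\|f\|_{L^\infty}\chi_{E_j}\quad\text{a.e.}$$
Hence $\|f_j-f\|_X\to0$. Since $Mf\le\liminf_jMf_j$, the Fatou property gives $\|Mf\|_X\le A\|f\|_X$. For general $f$, apply this to the functions $\min(|f|,j)\chi_{\{|x|\le j\}}$ and use the Fatou property once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $L^p(w)$ is locally order-continuous, so Theorem \ref{bfs} and Muckenhoupt's theorem give $W_p=A_p$.

To prove (\ref{mainb}), we return to (\ref{basic}). For $X=L^p(w)$ it implies
$$(K+1)^p\int(Mf)^pw\le(1+\e)^{2p}K^p\Big(\int(Mf)^pw+\int(M\Phi)^p(x/\ell)f^pw\,dx\Big).$$
The function $(M\Phi)^p$ is bounded and periodic, and $f^pw\in L^1$. By the Riemann--Lebesgue lemma for periodic functions, as $\ell\to0$ the last integral tends to
$$\int_{Q_0}(M\Phi)^p\cdot\int f^pw\le CL^{p-1}\int f^pw.$$
Letting $\e\to0$ and using that $(K+1)^p-K^p\ge pK^{p-1}$, we obtain
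$$\int(Mf)^pw\le CKL^{p-1}\int f^pw.$$
As in the previous proof, this extends from continuous compactly supported functions to all $f$. In view of (\ref{L}), the second inequality in (\ref{mainb}) follows. The first one is the usual consequence of testing $M$ on $(w+\eta)^{-\frac1{p-1}}\chi_Q$ and letting $\eta\to0$.
\end{proof}

\begin{remark}\label{linf}
Some assumption is needed in the last assertion of Theorem~\ref{bfs}. Let $G$ be a dense open set whose complement has positive measure. Choose $0<v\le1$ with $v=1$ on $G$ and $\operatorname{ess\,inf}v=0$, and put $\|f\|_X:=\|fv\|_{L^\infty}$. Then $\|h\|_X=\|h\|_{L^\infty}$ for every lower semicontinuous $h\ge0$. Hence $MX=L^\infty$, and $M$ is bounded on $MX$. However, for $f=\chi_{\{v<\eta\}}$ we have $\|f\|_X\le\eta$ and $\|Mf\|_X=1$.
\end{remark}

\begin{remark}
The use of arbitrarily small scales is essential. The discrete maximal function on ${\mathbb Z}$ changes by a factor of at most $2$ between neighboring points. Therefore $w=\chi_{2{\mathbb Z}}$ satisfies the discrete analogue of (\ref{Wp}), although it is not a discrete $A_p$ weight.
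\end{remark}

\section{Proof of Theorem \ref{weak}}
For a bounded measurable set $E$ and $0<t<1$, denote
$$E_t:=\{M\chi_E>t\}.$$
This set is bounded and open. The estimates in the next proposition are standard consequences of the weak type inequality and of its converse \cite{S69}.

\begin{prop}\label{lev}
For every $f$ and $\la>0$,
\begin{equation}\label{up}
\la M\chi_{\{Mf>\la\}}\le9^nMf.
\end{equation}
For every bounded measurable $E$ and $0<t<1$,
\begin{equation}\label{two}
2^{-n}\min(M\chi_E,t)\le tM\chi_{E_t}\le9^n\min(M\chi_E,t).
\end{equation}
Finally, if $Q$ is a cube and $s:=\av{\chi_E}_Q>0$, then
\begin{equation}\label{log}
\av{M\chi_E}_Q\ge2^{-n}s\log(e/s).
\end{equation}
\end{prop}

\begin{proof}
If $x\in Q$, then $Mf\le\max\big(M(f\chi_{3Q}),2^nMf(x)\big)$ on $Q$. For $\la\ge2^nMf(x)$, the weak type $(1,1)$ inequality therefore gives
$$\la|Q\cap\{Mf>\la\}|\le3^n\int_{3Q}|f|\le9^n|Q|Mf(x).$$
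For smaller $\la$ the resulting bound is trivial. This proves (\ref{up}), and also the upper bound in (\ref{two}).

If $\av{\chi_E}_Q\le t$, the Calder\'on--Zygmund decomposition of $\chi_E$ in $Q$ at height $t$ shows that
\begin{equation}\label{rev}
t|Q\cap E_t|\ge2^{-n}|Q\cap E|.
\end{equation}
This gives the lower bound in (\ref{two}) outside $E_t$, while on $E_t$ it is obvious. To obtain (\ref{log}), write $\int_QM\chi_E=\int_0^1|Q\cap E_t|\,dt$, and use $Q\subset E_t$ for $t<s$ and (\ref{rev}) for $t\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Muckenhoupt's weak type inequality, applied to $Mf$, shows that (i) implies (ii), and (ii) contains (iii). Assume (iii). The optimality of $p'$ is shown separately after this proof.

\vskip 1mm
\emph{The case $p=1$.} Let $x_0$ be a Lebesgue point of $w$ in the interior of a cube $Q$, and let $R_k$ be the cube of side length $2^k$ centered at $x_0$. Take $E:=R_{-j}$, with $j$ so large that $E\subset Q$. By (\ref{log}) and (iii),
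$$2^{-n}\av{w}_Q\log\frac{e|Q|}{|E|}\le\frac K{|E|}\int(M\chi_E)w\le CK\sum_{k\ge-j}\av{w}_{R_k}.$$
The sum over $k\ge0$ is finite because $w\in N_1$, and $\av{w}_{R_k}\to w(x_0)$ as $k\to-\infty$. Dividing by $j$ and letting $j\to\infty$, we get $\av{w}_Q\le CKw(x_0)$. Hence $[w]_{A_1}\le CK$.

\vskip 1mm
\emph{The case $p>1$.} For bounded $E$ and $0<t\le1$ set
$$J_E(t):=\int\min(M\chi_E,t)^pw=p\int_0^ts^{p-1}w(E_s)\,ds.$$
Note that $J_E(1)=\|M\chi_E\|^p_{L^p(w)}<\infty$.

We first prove that $J_E(t)$ decays like a power of $t$. The function $s\log(e/s)$ is strictly increasing on $(0,1]$. Hence, by (\ref{log}), we have $MM\chi_E>2^{-n}s\log(e/s)$ on $E_s$, and (iii) gives
$$s^p\log^p(e/s)\,w(E_s)\le2^{np}K^pJ_E(1).$$
Integrating, we obtain for $0<\tau<1$ that
\begin{equation}\label{one}
J_E(\tau)\le p'\,2^{np}K^p\big(\log(e/\tau)\big)^{1-p}J_E(1).
\end{equation}
By (\ref{two}), the set $F:=E_t$ satisfies
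$$J_E(t\tau)\le2^{np}t^pJ_F(\tau)\qquad\text{and}\qquad t^pJ_F(1)\le9^{np}J_E(t).$$
Thus (\ref{one}) for $F$ (or for $E$, if $t=1$) implies
$$J_E(t\tau)\le p'\,36^{np}K^p\big(\log(e/\tau)\big)^{1-p}J_E(t)\qquad(0<t\le1).$$
Take $\tau=2^{-m}$ with $m:=CK^{p'}$, where $C$ is so large that the coefficient on the right is at most $\frac12$ and $m\ge\frac2{p-1}$. By iteration, for every bounded $E$,
\begin{equation}\label{decay}
J_E(t)\le2t^{1/m}J_E(1)\qquad(0<t\le1).
\end{equation}

Next we estimate $J_E(1)$ by compressing $E$. Let $E$ be a finite union of dyadic cubes. For small $\ell=2^{-j}$ it is a union of dyadic cubes $P$ of side length $\ell$. Given $0<t<1$, let $E'$ be the union of the corresponding cubes $t^{1/n}P$, and let $E^\ell$ be the closed $\ell$-neighborhood of $E$. If $\ell_R\ge\ell$, then
$$t|R\cap E|\le|3R\cap E'|\qquad\text{and}\qquad|R\cap E'|\le t|3R\cap E|.$$
If $\ell_R<\ell$ and $R$ meets one of the cubes $P$, then $R\subset E^\ell$ and $R\subset3P$, while $\av{\chi_{E'}}_{3P}\ge3^{-n}t$. It follows that
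$$M\chi_{E'}\ge3^{-n}tM\chi_E\ \text{ on }\R^n,\qquad M\chi_{E'}\le3^ntM\chi_E\ \text{ outside }E^\ell.$$
Applying (\ref{decay}) to $E'$, we get
$$3^{-np}t^pJ_E(1)\le J_{E'}(t)\le2t^{1/m}\big(3^{np}t^pJ_E(1)+w(E^\ell)\big).$$
Choose $t$ so that $t^{1/m}=9^{-np}/4$, absorb the first term on the right, and let $\ell\to0$. We obtain
\begin{equation}\label{restr}
J_E(1)\le t^{-p}w(E)=e^{Cm}w(E).
\end{equation}

Now let $Q$ be a cube and $s:=\av{\chi_E}_Q$. Since $s^pw(Q)\le J_E(s)$, it follows from (\ref{decay}) and (\ref{restr}) that
\begin{equation}\label{rwt}
\Big(\frac{|E\cap Q|}{|Q|}\Big)^qw(Q)\le B\,w(E),\qquad q:=p-\frac1m>1,\quad B:=2e^{Cm}.
\end{equation}
Approximation with respect to the measure $(1+w)\,dx$ extends (\ref{rwt}) to all bounded measurable $E$. In particular, every cube has positive $w$-measure.

Finally, for $u>0$ take $E:=\{x\in Q:w(x)<u^{1-p}\av{w}_Q\}$. Then $w(E)\le u^{1-p}w(Q)|E|/|Q|$, and so (\ref{rwt}) gives $|E|/|Q|\le(Bu^{1-p})^{\frac1{q-1}}$. Therefore
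$$\av{w}_Q^{\frac1{p-1}}\av{w^{-\frac1{p-1}}}_Q\le\int_0^\infty\min\big(1,(Bu^{1-p})^{\frac1{q-1}}\big)du=(p-1)mB^{\frac1{p-1}}.$$
This proves (\ref{wkb}).
\end{proof}

\begin{proof}[Optimality of the power $p'$]
Let $m\ge2$ be an integer. Put $Q:=[-1,1]^n$, $\rho(x):=\max(|x|,2^{-m})$, and
$$v(x):=\min\big(\max(|x|,1),2^m\big)^{n(p-1)},\qquad w:=\rho^{np}\chi_Q+v\chi_{\R^n\setminus Q}.$$
Testing on $Q$ shows that $[w]_{A_p}\ge c2^{mn}$. It is therefore enough to prove (\ref{wk}) with $K=Cm^{1/p'}$. Assume that $\|Mf\|_{L^p(w)}=1$, and write $Mf=h_0+h_1$, where $h_0:=(Mf)\chi_Q$.

We have $[v]_{A_p}\le Cm^{p-1}$. Indeed, $v$ varies by a bounded factor on a cube whose distance to the origin exceeds its side length. Any other cube lies in a cube $R$ of comparable size centered at the origin, and direct integration gives $\av{v^{-\frac1{p-1}}}_R\le Cm(\sup_Rv)^{-\frac1{p-1}}$. The norm of $M$ from $L^p(v)$ to $L^{p,\infty}(v)$ is at most $C[v]_{A_p}^{1/p}$ (see \cite{M72,B93}). Since $w\le v$, with equality outside $Q$,
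$$\|Mh_1\|_{L^{p,\infty}(w)}\le Cm^{1/p'}\|h_1\|_{L^p(w)}\le Cm^{1/p'}.$$

Let $b:=\inf_QMf$. By (\ref{up}), $bM\chi_Q\le9^nMf$. As $\int(M\chi_Q)^pw\ge cm$, this gives $b\le Cm^{-1/p}$. Using (\ref{up}) again, and also the bound $w\ge2^{-mnp}$, we obtain
$$|Q\cap\{Mf>\la\}|\le C\min\big(1,\ m^{-1/p}\la^{-1},\ 2^{mnp}\la^{-p}\big).$$
Integrating these three bounds over $(0,1)$, $(1,2^{mnp'})$ and $(2^{mnp'},\infty)$, respectively, yields $\|h_0\|_{L^1}\le Cm^{1/p'}$.

Since $\rho$ is $1$-Lipschitz,
$$Mh_0(x)\le M\big(h_0\chi_{\{\rho(x)/2\le\rho\le2\rho(x)\}}\big)(x)+C\|h_0\|_{L^1}\rho(x)^{-n}.$$
The weight $w$ varies by a bounded factor on each set $\{2^{k-1}\le\rho\le2^{k+2}\}$. Hence, by the unweighted maximal inequality, the first term has $L^p(w)$-norm at most $C\|h_0\|_{L^p(w)}\le C$. Also, $\|\rho^{-n}\|_{L^{p,\infty}(w)}\le C$ because $w\le\rho^{n(p-1)}$. Thus $\|Mh_0\|_{L^{p,\infty}(w)}\le Cm^{1/p'}$, as required.
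\end{proof}

\section{Proof of Theorem \ref{oper}}
For a general operator $T$, the contributions of different cubes of the grid may cancel. We prevent this by the usual averaging over signs.

\begin{proof}[Proof of Theorem \ref{oper}]
Take $L$ and $\ell_j$ from Definition \ref{sing} with $A=K+1$. Let $f\ge0$ be continuous and compactly supported, and let $\e>0$. Choose $\ell=\ell_j$ small enough for Lemma \ref{key}. Only finitely many of the numbers $c_P$, $P\in{\mathcal P}_\ell$, are non-zero. For signs $\sigma_P=\pm1$ attached to these cubes, set
$$g_\sigma:=\sum_P\sigma_Pc_P\varphi_P,\qquad h:={\mathbb E}|Tg_\sigma|,$$
where ${\mathbb E}$ is the mean over all choices of signs.

If $\sigma'$ differs from $\sigma$ only at $P$, then $2c_P|T\varphi_P|\le|Tg_\sigma|+|Tg_{\sigma'}|$. Hence $h\ge c_P|T\varphi_P|$, and so $\av{h}_P\ge(K+1)c_P$. By Lemma \ref{key}(ii),
$$(K+1)Mf\le(1+\e)Mh\le(1+\e){\mathbb E}M(Tg_\sigma).$$
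By Lemma \ref{key}(i) with $\Psi:=\sum_P|\varphi_P|$, we have $Mg_\sigma\le(1+\e)(Mf+Lf)$ for every $\sigma$. Therefore
$$(K+1)\|Mf\|_X\le(1+\e)^2K\big(\|Mf\|_X+L\|f\|_X\big).$$
Letting $\e\to0$ gives $\|Mf\|_X\le KL\|f\|_X$, and Theorem \ref{bfs} applies.
\end{proof}

\begin{prop}\label{inv}
A sublinear operator $T$ which commutes with translations and dilations, and which is not bounded on $L^1$, is singular at small scales.
\end{prop}

\begin{proof}
Given $A$, take $\psi\in L_c^\infty$ with $\|\psi\|_{L^1}=1$ and $\|T\psi\|_{L^1}>A$. Choose a cube $P$ containing the support of $\psi$ such that $\int_P|T\psi|\ge A$, and put $\varphi_P:=|P|\psi$. Translating and dilating $\varphi_P$ gives the required function for every other cube, with the same $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cz}]
If $w\in A_p$, then $ML^p(w)=L^p(w)$, and $T$ is bounded on this space by \cite{DR86} in case (a) and by the Coifman--Fefferman theorem \cite{CF74,G14} in case (b). For the converse, by Theorems \ref{oper} and \ref{main}, it suffices to check that $T$ is singular at small scales.

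In case (a), suppose that $T$ is bounded on $L^1$. Then it is the convolution with a finite measure. The Fourier transform of this measure is continuous and homogeneous of degree zero, and hence constant. This contradicts $k\ne0$, so Proposition \ref{inv} applies.

In case (b), all constants may depend on $k$. The size estimate for $k$ shows that the point $x$ in the hypothesis satisfies $r\le|x-y|\le C_1r$. By the regularity of $k$ in the first variable,
$$\int_{r/2\le|z-y|\le2C_1r}|k(z,y)|\,dz\ge c\qquad(0<r<1).$$
Let $P$ be a cube with center $y$ and $\ell_P<1$, and let $0<\delta<\frac12$. Put $S:=\{z\in P:|z-y|\ge\delta\ell_P\}$. Summing over a geometric sequence of radii $r$, we obtain $\int_S|k(z,y)|\,dz\ge c\log(1/\delta)-C$. Take $\varphi_P:=\delta^{-n}\chi_{\delta P}$. By the regularity of $k$ in the second variable,
$$\int_S\big|T\varphi_P(z)-|P|k(z,y)\big|\,dz\le C|P|.$$
Hence $\av{|T\varphi_P|}_P\ge c\log(1/\delta)-C$, and it remains to take $\delta$ small.
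\end{proof}

\section{Proof of Theorem \ref{sharp}}
We need a version of the $L\log L$ estimate for $M$ in which the coefficient of the logarithm is explicit.

\begin{lemma}\label{loc}
Let $p>1$, $x\in Q$ and $a:=Mf(x)\in(0,\infty)$. If $\av{|f|^p}_{3Q}\le b$, then
$$\av{Mf}_Q\le a\Big(\frac{\gamma_n}{p-1}\log^+\frac b{a^p}+C\Big).$$
\end{lemma}

\begin{proof}
Let $\la\ge2^na$, and let $R$ be a cube meeting $Q$ with $\av{|f|}_R>\la$. Some cube of side length $\ell_Q+\ell_R$ contains $Q\cup R$, and so $\la\ell_R^n<a(\ell_Q+\ell_R)^n$. It follows that $\ell_R\le\eta\ell_Q$, where $\eta:=2(a/\la)^{1/n}\le1$. Hence $R\subset(1+2\eta)Q\subset3Q$. The weak type $(1,1)$ and $(p,p)$ inequalities now give
$$\frac{|Q\cap\{Mf>\la\}|}{|Q|}\le\min\Big(\frac{\gamma_na}{\la}\big(1+C(a/\la)^{1/n}\big),\ \frac{Cb}{\la^p}\Big).$$
Put $\la_0:=2^na\max(1,b/a^p)^{\frac1{p-1}}$. It remains to integrate in $\la$, using the trivial bound on $(0,2^na)$, the first bound on $(2^na,\la_0)$, and the second one on $(\la_0,\infty)$.
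\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For large $r$ put
$$u(x):=e^{r-|x|},\qquad w:=1+u,\qquad\beta:=\frac{\gamma_n}{p-1}.$$
The weight $w$ is bounded above and away from zero, so $w\in A_p$. Since $w\le2$ for $|x|\ge r$, testing on $[-2r,2r]^n$ gives
\begin{equation}\label{low}
[w]_{A_p}\ge c\,e^r/r^n.
\end{equation}
By Theorem \ref{main}, $K_p(w)\to\infty$ as $r\to\infty$. We have to bound $K_p(w)$ from above.

Let $M_0$ and $M_1$ be the maximal operators over cubes with $\ell_Q<1$ and $\ell_Q\ge1$, respectively. Since $w(x)\le ew(y)$ for $|x-y|\le1$, the operator $M_0$ is bounded on $L^p(w)$ uniformly in $r$. Using also the unweighted maximal inequality, we obtain for non-zero $f\in L^p(w)$ that
\begin{equation}\label{split}
\int(MMf)^pw\le C\int(Mf)^pw+\int(M_1Mf)^pu.
\end{equation}

Set
$$F(x):=\int\frac{|f(y)|^p}{(1+|x-y|)^n}\,dy.$$
If $x\in Q$ and $\ell_Q\ge1$, then $\av{|f|^p}_{3Q}\le F(x)$. Let $U\ge1$ be a parameter, and let $\kappa:=\beta\log U+C_0$, where $C_0\ge1$ is the constant from Lemma \ref{loc}. That lemma gives
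$$M_1Mf\le Mf\Big(\kappa+\beta\log^+\frac{F}{U(Mf)^p}\Big).$$
We have $(\kappa+\beta\log^+t)^p\le\kappa^p+C\kappa^{p-1}t$ for all $t\ge0$ and $\kappa\ge1$. Therefore
$$(M_1Mf)^p\le\kappa^p(Mf)^p+C\kappa^{p-1}F/U.$$
Since $\int e^{-|x|}(1+|x-y|)^{-n}dx\le C(1+|y|)^{-n}$, it follows that
\begin{equation}\label{M1}
\int(M_1Mf)^pu\le\kappa^p\int(Mf)^pu+\int|f(y)|^p\,\frac{C_1\kappa^{p-1}e^r}{U(1+|y|)^n}\,dy.
\end{equation}

Now choose
$$U:=\frac{2^{n+1}C_1}{\beta}\cdot\frac{e^r}{r^{n+1}}.$$
For large $r$ we have $\beta r/2\le\kappa\le2\beta r$. If $|y|\ge r/2$, the fraction in (\ref{M1}) is at most $\kappa^{p-1}\beta r/2\le\kappa^p$. If $|y|<r/2$, it is at most $Cr^{n+p}\le e^{r/2}\le u(y)$. Since $|f|\le Mf$ almost everywhere, the right-hand side of (\ref{M1}) does not exceed $(\kappa^p+1)\int(Mf)^pw$.

Together with (\ref{split}), this shows that $K=K_p(w)$ satisfies $K^p\le\kappa^p+C$, and hence $K\le\beta\log U+C$. Consequently, by (\ref{low}),
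$$Ke^{K/\beta}\le CrU\le Ce^r/r^n\le C[w]_{A_p},$$
which is the assertion of the theorem.
\end{proof}

\end{document}
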